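# Exact response of the escape rate to noise of all amplitudes in leaky Anosov maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how bounded additive noise changes the escape rate of a volume-preserving Anosov map with a small hole at a periodic point. In any dimension, and uniformly over all noise amplitudes, the normalized escape rate equals a function of the ratio of noise amplitude to hole size, up to an error that vanishes as a power of the hole size. This function is the no-return probability of a linear stochastic recursion. The estimate of Ohshika, Lippolis and Shudo is the first of a sequence of upper bounds converging to it exponentially. For their rhombus-shaped hole we prove that the response is monotone and locate the end of its plateau. For their local model and for the cat map we also find the onset of growth and the approach to saturation.

*Keywords:* chaos, noise, escape, periodic orbits

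## 1. Introduction

A strongly chaotic map with a small hole loses its orbits exponentially fast, at a rate comparable to the measure of the hole [2]. The constant of proportionality depends on where the hole is. A periodic orbit of instability $\Lambda$ inside the hole lowers it to $1-1/|\Lambda|$, as observed in [3] and proved for expanding maps in [4–6]. For invertible maps the corresponding constant, known as the extremal index, also depends on the shape of the hole [7].

Noise competes with this effect. For expanding maps with absolutely continuous noise of fixed amplitude, the extremal index returns to one as the hole shrinks [8]. Numerical work shows a gradual passage between the two values [9]. There are also rigorous escape rate formulae for interval maps with random holes [10] and for quenched random interval maps [11]. These results do not give the response curve in the regime where the noise amplitude $\Omega$ and the hole size $l$ are comparable.

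Ohshika, Lippolis and Shudo [1] studied this regime for cat maps. They observed a plateau, a rapid rise and a saturation, and reproduced these features with a local model. Their formula assumes that the surviving orbits remain uniformly distributed and that the first time step represents all later ones. As they report, it overestimates the computed rates and agrees with them only qualitatively.

Here we prove an asymptotically exact formula (Theorem 1). It holds for every $C^2$ volume-preserving Anosov map of a torus, for general hole shapes and bounded noise densities, and uniformly in $\Omega\ge0$. We then analyse the response curve (Theorems 2 and 3). The estimate of [1] turns out to be an upper bound for their local model, with both the initial growth and the approach to saturation off by a factor $|\Lambda|/(|\Lambda|-1)$. For the noisy cat map itself, the plateau ends at $\Omega\approx0.449\,l$ instead of $0.618\,l$, and the growth starts cubically instead of quadratically.

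Section 2 introduces the model, states the formula and derives it. Section 3 describes the response to noise and compares it with [1]. Section 4 is a summary. A volume estimate is proved in the Appendix.

## 2. Escape rate with noise

### 2.1. Model and setting

Let $F$ be a $C^2$ Anosov diffeomorphism of $\mathbb T^d$, $d\ge2$, preserving Lebesgue measure $m$. The main example is the perturbed cat map

$$F(X,Y)=\Big(X+Y-\tfrac\epsilon\nu\sin2\pi\nu Y,\ \ X+2Y-\tfrac\epsilon\nu\sin 2\pi\nu Y\Big)\bmod1 .\tag1$$

For $0\le\epsilon<1/(2\pi)$ its derivative has determinant one and strictly positive entries, so it is Anosov by the cone criterion. This range includes the parameters used in [1].

We use two classical properties of $F$.

* **Exponential mixing** [12]. For $C^1$ functions $f,g$ of zero mean, $|\int (f\circ F^n)\,g\,dm|\le Ce^{-cn}\|f\|_{C^1}\|g\|_{C^1}$.
* **Lipschitz shadowing** [13]. For small $\delta$, any finite sequence with $\operatorname{dist}(y_k,F(y_{k-1}))\le\delta$ stays within $C_0\delta$ of a true orbit.

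The noisy dynamics is

$$x_n=F(x_{n-1})+\Omega\,\omega_n \bmod 1,$$

where the $\omega_n$ are independent copies of a vector $\omega$ with a bounded, compactly supported density. The point $x_0$ is uniformly distributed, so the chain is stationary.

The hole is $H=x_*+lK$. Here $K\subset\mathbb R^d$ is a bounded Borel set of positive volume such that

$$m\{z:\operatorname{dist}(z,\partial K)\le t\}\le Ct,\qquad 0<t\le1.\tag2$$

Convex bodies and polyhedra satisfy (2), and $K$ need not contain the origin.

The survival probability is $P_n=\mathbb P(x_0,\dots,x_{n-1}\notin H)$, with $P_0=1$. The escape rate $\gamma(H,\Omega)$ is either the lower or the upper limit of $-n^{-1}\ln P_n$. Every statement holds for both choices.

Constants depend only on $F$, $x_*$, $K$ and the law of $\omega$. The size $l$ is assumed small in terms of the same data.

### 2.2. Formula for the escape rate

Let $x_*$ have minimal period $p$. Put

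$$A=DF^p(x_*),\qquad \zeta=\sum_{j=1}^pDF^{p-j}(F^jx_*)\,\omega_j .$$

With independent copies $\zeta_n$ of $\zeta$ and a parameter $\sigma\ge0$, define a chain in $\mathbb R^d$ by

$$Z_n=AZ_{n-1}+\sigma\zeta_n,\qquad Z_0\text{ uniform on }K.\tag3$$

Its no-return probabilities are

$$\theta_N(\sigma)=\mathbb P(Z_1,\dots,Z_N\notin K),\qquad\theta(\sigma)=\lim_{N\to\infty}\theta_N(\sigma).$$

**Theorem 1.** *If $x_*$ is periodic, there are $C,\beta>0$ such that, for all small $l$ and all $\Omega\ge0$,*

$$\left|\frac{\gamma(H,\Omega)}{m(H)}-\theta\!\left(\frac\Omega l\right)\right|\le Cl^\beta.\tag4$$

*If $x_*$ is not periodic, then $\gamma(H,\Omega)/m(H)\to1$ as $l\to0$, uniformly in $\Omega\ge0$.*

A no-return probability also appears in the perturbation formula of Keller and Liverani [5]. The new content of (4) is its uniformity in the noise and the resulting function of $\Omega/l$.

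### 2.3. Derivation of equation (4)

We first express $\gamma$ through returns to the hole within a relaxation time, assuming $\Omega\ge l^{d+1}$. Shadowing then removes this assumption. Finally we show that only early returns matter, and that they follow (3).

#### 2.3.1. Returns of the linear chain

Let $J>1$ be the modulus of the determinant of $A$ on its unstable subspace. Let $q_n$ be the density of $\sum_{j=1}^nA^{n-j}\zeta_j$.

**Lemma 1.** *We have $\|q_n\|_\infty\le CJ^{-n}$ and $\mathbb P(Z_n\in K)\le CJ^{-n}\min(1,\sigma^{-d})$. The bound $CJ^{-n}\sigma^{-d}$ holds from every starting point.*

*Proof.* Let $W$ have a bounded, compactly supported density, and let $B$ be any translate of a fixed bounded set. Integrating first over the unstable component of $W$ gives $\mathbb P(A^nW\in B)\le CJ^{-n}$.

Taking $W=Z_0$, with the noise fixed, gives $\mathbb P(Z_n\in K)\le CJ^{-n}$. Next, $q_1$ is bounded with compact support, and $q_n(y)=\mathbb E\,q_1(y-\sum_{j<n}A^{n-j}\zeta_j)$. Taking $W=\zeta_1$, with the other $\zeta_j$ fixed, gives the bound on $q_n$. From any starting point, $Z_n$ has density at most $\sigma^{-d}\|q_n\|_\infty$. ∎

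#### 2.3.2. Relaxation time

For $\Omega>0$ let $\Gamma_n(x,y)$ be the $n$-step transition density of the noisy map. It integrates to one in each variable, and

$$\Gamma_n\le C\max(1,\Omega^{-d}).\tag5$$

The next proof adapts the dissipation argument of Feng and Iyer [14]; see also [15].

**Lemma 2.** *There is an integer $\tau=\tau(l)=O(\ln^3(1/l))$ such that $|\Gamma_n-1|\le l^d$ whenever $n\ge\tau$ and $\Omega\ge l^{d+1}$.*

*Proof.* The Markov operator on $L^2(m)$ is $\mathcal M=UG$. Here $Uf=f\circ F$ is unitary, and $G$ multiplies the $k$-th Fourier coefficient by $\chi(\Omega k)$, where $\chi(\xi)=\mathbb Ee^{2\pi i\xi\cdot\omega}$. Since $\omega$ is bounded and has a density,

$$1-|\chi(\xi)|^2\ge c\min(1,|\xi|^2),\qquad |1-\chi(\xi)|\le C\min(1,|\xi|).\tag6$$

Take $f_0$ of zero mean and norm one. Put $f_j=\mathcal M^jf_0$ and $D_j=\|f_j\|^2-\|f_{j+1}\|^2$, and let $D=\sum_{j=0}^ND_j=1-\|f_{N+1}\|^2$. Let $\Pi$ project onto the modes $|k|\le l^{-d-1}$. By (6) and Parseval's identity,

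$$\|(G-1)f_j\|+\|(1-\Pi)f_j\|\le C\sqrt{D_j}.$$

Telescoping gives $\|f_N-U^Nf_0\|\le C\sqrt{ND}$, and hence

$$1-D\le\|f_N\|^2\le|\langle U^N\Pi f_0,\Pi f_N\rangle|+C\sqrt{ND}.$$

We have $\|\Pi f_j\|_{C^1}\le l^{-C}$. By exponential mixing, the inner product is at most $1/2$ for a suitable $N=O(\ln(1/l))$. Thus $D\ge c/N$.

On functions of zero mean we therefore have $\|\mathcal M^{N+1}\|^2\le1-c/N$, and so $\|\mathcal M^n\|\le Ce^{-cn/N^2}$. Finally,

$$\Gamma_{n+2}(x,y)-1=\big\langle\Gamma_1(x,\cdot)-1,\ \mathcal M^n(\Gamma_1(\cdot,y)-1)\big\rangle .$$

By (5), its modulus is at most $l^{-C}e^{-cn/N^2}$. ∎

#### 2.3.3. From escape to returns

By stationarity,

$$\Delta_n(H,\Omega):=\mathbb P(x_0\in H;\ x_1,\dots,x_n\notin H)=P_n-P_{n+1}.$$

The next argument follows the usual treatment of hitting times for mixing processes [16].

**Lemma 3.** *If $\Omega\ge l^{d+1}$ and $H$ is any Borel set with $h=m(H)=O(l^d)$, then $\gamma(H,\Omega)=\Delta_\tau(H,\Omega)+O(\tau l^{2d})$.*

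*Proof.* By Lemma 2 and the Markov property, events separated by at least $\tau$ steps are independent up to a factor in $[1-l^d,1+l^d]$. In particular $\Delta_n\le2hP_{(n-\tau)^+}$.

We claim that $\Delta_n\le4hP_n$. If this holds for all smaller indices, then $P_n\ge(1-4h)^\tau P_{(n-\tau)^+}\ge\frac12P_{(n-\tau)^+}$, which proves it for $n$. Consequently,

$$P_{n-j}=(1+O(\tau h))P_n\qquad(0\le j\le3\tau\le n).\tag7$$

For $n\ge3\tau$, consider the event

$$E=\{x_0\in H;\ x_1,\dots,x_\tau\notin H;\ x_{2\tau},\dots,x_n\notin H\}.$$

Its probability is $(1+O(l^d))\Delta_\tau P_{n-2\tau+1}$. Moreover,

$$0\le\mathbb P(E)-\Delta_n\le\sum_{\tau<j<2\tau}\mathbb P(x_0,x_j\in H;\ x_{3\tau},\dots,x_n\notin H)\le4\tau h^2P_{n-3\tau+1}.$$

With (7) this gives $\Delta_n/P_n=\Delta_\tau+O(\tau l^{2d})$, uniformly in $n\ge3\tau$. The same estimate holds for $-\ln(P_{n+1}/P_n)$. Averaging over $n$ completes the proof. ∎

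#### 2.3.4. Very weak noise

Choose adapted norms on the unstable and stable spaces $E^u,E^s$, of dimensions $d_u,d_s$. Fix $\kappa<1$ such that $DF^{-1}|_{E^u}$ and $DF|_{E^s}$ have norm at most $\kappa^2$. Measure vectors by the larger of their two components. This norm is uniformly equivalent to the Euclidean one.

Fix $n\ge1$ and kicks $e=(e_1,\dots,e_n)$ of length at most $\delta$. The $e$-orbit of $y_0$ is given by $y_k=F(y_{k-1})+e_k$. Near a true orbit $z_k=F^kz$, write $y_k-z_k=(u_k,s_k)\in E^u_{z_k}\oplus E^s_{z_k}$. Define the tube

$$\mathcal T_e(z,r)=\{y_0:\ |u_k|,|s_k|\le r\text{ for }0\le k\le n\},$$

and let $J_n(z)=|\det DF^n|_{E^u_z}|$. The following version of the Bowen–Ruelle volume lemma [17] is proved in the Appendix.

**Lemma 4.** *There are $C_1,r_0>0$ such that, for $C_1\delta\le r\le r_0$:*

1. *The map $y_0\mapsto(s_0,u_n)$ is a bijection from $\mathcal T_e(z,r)$ onto $\{|s_0|\le r,\ |u_n|\le r\}$.*
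2. *The preimage of a Borel subset $B$ has volume within a factor $Ce^{Crn}$ of $\operatorname{vol}(B)/J_n(z)$.*
3. *On the tube, $|y_0-z|\le C(\delta+|s_0|+\kappa^n|u_n|)$.*

We will use it together with a covering construction. Given a set $S$ of initial points and a small $r\ge C_1\delta$, shadow the $e$-orbit of each point of $S$ by a true orbit. Among these true orbits choose a maximal family $\mathcal Z$ in which any two are more than $C'r$ apart at some time $k\le n$. For suitable constants $C'$ and $C_2\ge1$:

* the tubes $\mathcal T_{e'}(z,r)$, $z\in\mathcal Z$, are disjoint for each kick sequence $e'$;
* by maximality, the tubes $\mathcal T_e(z,C_2r)$, $z\in\mathcal Z$, cover $S$.

**Lemma 5.** *There is $C_3$ with the following property. Suppose that the amplitudes $\Omega_1,\Omega_2$ both give kicks of length at most a small $\delta$, and that $H_2$ contains the $C_3\delta$-neighbourhood of $H_1$. Then*

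$$\gamma(H_1,\Omega_1)\le\gamma(H_2,\Omega_2)+C\delta .$$

*Proof.* Fix realizations $e'$ and $e$ of the first and second noise. Let $S$ consist of the points whose $e$-orbit avoids $H_2$ up to time $n$, and take $r=C_1\delta$. By Lemma 4,

$$m(S)\le\sum_{z\in\mathcal Z}m(\mathcal T_e(z,C_2r))\le Ce^{C\delta n}\sum_{z\in\mathcal Z}m(\mathcal T_{e'}(z,r)).$$

The last tubes are disjoint. The $e'$-orbit of each of their points stays within $O(\delta)$ of an orbit that avoids $H_2$. It therefore avoids $H_1$ if $C_3$ is large enough. Averaging over both noises gives

$$P_{n+1}(H_2,\Omega_2)\le Ce^{C\delta n}P_{n+1}(H_1,\Omega_1).\qquad∎$$

Now set $\Omega'=\max(\Omega,l^{d+1})$. We claim that, for every $\Omega\ge0$,

$$\gamma(H,\Omega)=\Delta_\tau(H,\Omega')+O(l^{d+1}).\tag8$$

For $\Omega\ge l^{d+1}$ this follows from Lemma 3. Otherwise, let $H^+$ and $H^-$ be obtained from $H$ by adding and removing a boundary layer of width $Cl^{d+1}$. Lemma 5 gives

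$$\gamma(H^-,\Omega')-Cl^{d+1}\le\gamma(H,\Omega)\le\gamma(H^+,\Omega')+Cl^{d+1}.$$

Lemma 3 applies to both bounds. By (2) the layers have volume $O(l^{2d})$. By stationarity, replacing $H^\pm$ by $H$ then changes $\Delta_\tau$ by $O(\tau l^{2d})$. Since $\tau l^{2d}=O(l^{d+1})$, this proves (8).

#### 2.3.5. Returns at intermediate times

In the rest of the derivation, $x_n$ and $\Delta_n$ refer to the amplitude $\Omega'$.

**Lemma 6.** *If $\Omega'\le l^{3/4}$ and $1\le n\le\tau$, then*

$$\mathbb P(x_0\in H,\ x_n\in H)\le Cl^d(\kappa^n+l^{3/8}).$$

*Proof.* Fix the kicks $e$, which are bounded by $\delta=Cl^{3/4}$. Apply the covering construction to $S=\{y_0\in H:y_n\in H\}$ with $r=\delta^{1/2}$. Note that $rn\le1$ for small $l$.

On $S\cap\mathcal T_e(z,C_2r)$, each of $s_0$ and $u_n$ ranges over a set of diameter $O(l)$. Lemma 4 therefore gives

$$m(S)\le Cl^d\sum_{z\in\mathcal Z}J_n(z)^{-1}.$$

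To bound the sum, put $t=\min(r,\delta\kappa^{-n})\ge\delta$. Consider the part of $\mathcal T_e(z,r)$ where $|s_0|\le\delta$ and $|u_n|\le t$. Its volume is at least $c\,\delta^{d_s}t^{d_u}/J_n(z)$. By Lemma 4(3) it lies within $O(\delta)$ of $z$, and hence within $O(\delta)$ of $x_*$.

These parts are disjoint, so their total volume is $O(\delta^d)$. Thus

$$\sum_{z\in\mathcal Z}J_n(z)^{-1}\le C(\delta/t)^{d_u}\le C(\kappa^n+\delta^{1/2}).$$

Averaging over the kicks proves the lemma. ∎

#### 2.3.6. Early returns and end of the proof

Suppose first that $\Omega\ge l^{3/4}$. By (5), $\Delta_\tau/m(H)=1-O(\tau l^{d/4})$. In the periodic case, Lemma 1 gives $\theta(\Omega/l)=1-O(l^{d/4})$. With (8), Theorem 1 follows in this range.

Suppose now that $\Omega<l^{3/4}$. Equation (8) and Lemma 6 give, for every $N\ge1$,

$$\frac{\gamma(H,\Omega)}{m(H)}=\frac{\Delta_{N}}{m(H)}+O(\kappa^N+\tau l^{3/8})\qquad\text{provided }N\le\tau.\tag9$$

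We may increase $\tau$ so that $\tau\ge\ln(1/l)$. If $x_*$ is not periodic and $N$ is fixed, no return occurs within $N$ steps once $l$ is small. Then $\Delta_N=m(H)$. Letting $l\to0$ and then $N\to\infty$ proves the second statement of the theorem.

Let $x_*$ be periodic. Choose $L\ge2$ with $\|DF\|\le L$, and let $N$ be the largest multiple of $p$ with $L^{2N}\le l^{-1/4}$. Condition on $x_0\in H$ and put $v_k=x_k-F^kx_*$. We compare $v_k$ with

$$\tilde v_k=DF(F^{k-1}x_*)\tilde v_{k-1}+\Omega\,\omega_k,\qquad\tilde v_0=v_0 .$$

Since $|\Omega'-\Omega|\le l^{d+1}$, Taylor's formula and induction give, for $k\le N$,

$$|v_k|\le CL^kl^{3/4}\le Cl^{5/8},\qquad|v_k-\tilde v_k|\le CL^{2k}l^{3/2}\le Cl^{5/4}.$$

The first bound excludes returns at times not divisible by $p$.

The sequence $Z_j=\tilde v_{pj}/l$ is the chain (3) with $\sigma=\Omega/l$. By the second bound, the events $x_{pj}\in H$ and $Z_j\in K$ agree unless $Z_j$ is within $Cl^{1/4}$ of $\partial K$. Because $|\det A|=1$, the density of $Z_j$ is at most $1/m(K)$. By (2), the exception has probability $O(l^{1/4})$. With Lemma 1 we obtain

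$$\frac{\Delta_N}{m(H)}=\theta_{N/p}(\sigma)+O(Nl^{1/4})=\theta(\sigma)+O(Nl^{1/4}+J^{-N/p}).$$

Since $N$ is of order $\ln(1/l)$, all the errors here and in (9) are bounded by a positive power of $l$. This proves Theorem 1. ∎

## 3. Response to noise

### 3.1. General properties

**Theorem 2.**

1. *For all $N$ and $\sigma$, $\ 0\le\theta_N(\sigma)-\theta(\sigma)\le CJ^{-N}\min(1,\sigma^{-d})$.*
2. *If $q_1$ is continuous at the origin, then*
$$\lim_{\sigma\to\infty}\sigma^d(1-\theta(\sigma))=g\,m(K),\qquad g=\sum_{n\ge1}q_n(0).$$
3. *Suppose that $A$ is diagonal in some real basis, and that $K$ is convex and invariant under the change of sign of each coordinate in that basis. Then $\theta$ is nondecreasing. It is also nondecreasing in the amplitude of each noise component separately.*

*Proof.* Part 1 follows by summing Lemma 1 over $n>N$.

For part 2, the Markov property and Lemma 1 give $\sum_{n<n'}\mathbb P(Z_n,Z_{n'}\in K)=O(\sigma^{-2d})$. By inclusion–exclusion,

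$$1-\theta=\sigma^{-d}\sum_{n\ge1}\mathbb E\int_Kq_n\big((z-A^nZ_0)/\sigma\big)\,dz+O(\sigma^{-2d}).$$

For $n\ge2$, $q_n$ is continuous, being a convolution of a bounded and an integrable function. Dominated convergence applies by Lemma 1.

For part 3, let $R_n=A^{-n}K-\sigma\sum_{j=1}^nA^{-j}\zeta_j$ be the set of starting points that lie in $K$ at time $n$. Put $W_N=\mathbb E\,m(R_0\cup\dots\cup R_N)$. The first step preserves volume, so $\mathbb E\,m(R_1\cup\dots\cup R_N)=W_{N-1}$. Hence $W_N-W_{N-1}=m(K)\theta_N$, and

$$\theta=\lim_{N\to\infty}\frac{W_N}{N\,m(K)}.\tag{10}$$

This is the analogue of the classical formula for the range of a random walk [18]. It does not require the noise to have a density.

Give the $i$-th noise component its own amplitude $t$, and fix the noise realization. A line parallel to the $i$-th axis meets the sets $R_n$ in intervals $[t\mu_n-r_n,\ t\mu_n+r_n]$, where $\mu_n$ and $r_n$ do not depend on $t$. The length of their union is continuous and piecewise linear in $t$.

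Its slope is a sum, over connected components, of terms $\mu_j-\mu_k$. Here interval $j$ supplies the right end of the component and interval $k$ the left end. Thus

$$t\mu_j+r_j\ge t\mu_k+r_k,\qquad t\mu_j-r_j\ge t\mu_k-r_k .$$

Adding these gives $\mu_j\ge\mu_k$ for $t>0$, so the length is nondecreasing. (This is the one-dimensional Kneser–Poulsen argument.) Integrate over lines, average over the noise and use (10). ∎

Monotonicity fails for general holes. Let $K$ be a sufficiently small ball around a nonzero unstable vector. Then $A^nK\cap K=\emptyset$ for all $n\ge1$, so $\theta(0)=1$. If $g>0$, part 2 gives $\theta(\sigma)<1$ for large $\sigma$. Noise thus lowers the escape rate at leading order. Related trapping effects were reported in [19, 20].

### 3.2. The plateau

Let $d=2$, and let $V^u,V^s$ be unit eigenvectors of $A$. Write $\lambda>1$ for the modulus of the unstable eigenvalue, and put $a=1/\lambda$ and $I=[-\frac12,\frac12]$. As in [1], take the rhombus

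$$K=\{XV^u+YV^s:X,Y\in I\}.$$

In this basis write $Z_n=(X_n,Y_n)$ and $\zeta=(\xi,\eta)$. Define the noise widths $w_u=2\operatorname{ess\,sup}|\xi|$ and $w_s=2\operatorname{ess\,sup}|\eta|$. Let $T=\min\{n\ge1:Y_n\in I\}$.

**Theorem 3.** *For this hole $\theta$ is nondecreasing. If $\sigma w_u\le\lambda-1$, then*

$$\theta(\sigma)=1-\mathbb E\,a^T=(1-a)\sum_{n\ge0}a^n\,\mathbb P(T>n).\tag{11}$$

*Moreover, $\theta(\sigma)=1-a$ if and only if*

$$\sigma\le\sigma_*:=\min\left\{\frac{1-a}{w_s},\ \frac{\lambda-1}{w_u}\right\}.\tag{12}$$

*Proof.* Monotonicity is Theorem 2(3). Suppose that $\sigma w_u\le\lambda-1$. Then $X_n\in I$ implies $|X_{n-1}|\le a(1+\sigma w_u)/2\le1/2$.

Given the noise and $Y_0$, the events $\{X_n\in I\}$ are therefore decreasing in $n$ and have probabilities $a^n$. A return to $K$ occurs exactly when $T$ is finite and $X_T\in I$. This proves (11), with the convention $a^\infty=0$.

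The right side of (11) is at least $1-a$. Equality holds exactly when $T=1$ almost surely, that is, when $a+\sigma w_s\le1$. Hence $\theta=1-a$ for $\sigma\le\sigma_*$.

If $\sigma w_s>1-a$, switch off the unstable noise component. By Theorem 2(3) this cannot increase $\theta$, and by (11) the resulting value exceeds $1-a$.

If $\sigma w_u>\lambda-1$, consider the reversed chain $Z\mapsto A^{-1}Z-\sigma A^{-1}\zeta$. The volume-preserving map $Z_0\mapsto Z_N$ carries $R_0\cup\dots\cup R_N$ onto the corresponding union for that chain. By (10), the two chains have the same $\theta$. The stable noise width of the reversed chain is $aw_u$, and $\sigma aw_u>1-a$, so the preceding case applies. ∎

### 3.3. Local model

The local model of [1] has $A=\operatorname{diag}(\lambda,a)$, with $\xi$ and $\eta$ independent and uniform on $I$. By (12), its plateau ends at $\sigma_*=1-a$, which confirms the value in [1].

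Beyond the plateau the solution involves the deformed exponential

$$\mathcal E(z)=\sum_{n\ge0}a^{n(n-1)/2}\frac{z^n}{n!}.$$

This function also governs persistence for autoregressive sequences with uniform noise [21].

**Proposition 4.** *Let $\lambda>2$, $\ \sigma_1=\frac{\lambda-1}{\lambda-2}$ and $t=\frac{\sigma-1+a}{2\sigma(1-a)}$. Then*

$$\theta(\sigma)=\begin{cases}(\lambda-1)\Big[1+\sigma-2\sigma\dfrac{\mathcal E(-t)}{\mathcal E(-at)}\Big],&1-a\le\sigma\le\min(1+a,\lambda-1),\\[2mm]\dfrac{\sigma(\lambda-1)}{\sigma(\lambda-1)+1},&\sigma_1\le\sigma\le\lambda-1,\\[2mm]\dfrac{\sigma^2(\lambda-1)}{\sigma^2(\lambda-1)+\lambda},&\sigma\ge\lambda\sigma_1.\end{cases}\tag{13}$$

*The middle range is nonempty only for $\lambda\ge3$.*

*Proof. First range.* Put $b=\sigma t$ and $U_n=b+\frac12-Y_n$. Then $U_0$ is uniform on $[b,b+1]$. Given $U_{n-1}=u$, the variable $U_n$ is uniform on $[au,au+\sigma]$. Also, $Y_n>\frac12$ exactly when $U_n<b$.

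Since $\sigma\le1+a$, the chain $Y$ cannot jump from one side of $I$ to the other. By symmetry, $\mathbb P(T>n)=2\,\mathbb P(U_1,\dots,U_n<b)$ for $n\ge1$. Define

$$\Phi(u)=\sum_{n\ge0}a^n\,\mathbb P(U_1,\dots,U_n<b\mid U_0=u).$$

In this range $b\le\sigma$ and $b/a\le b+1$. Thus $\Phi=1$ for $u\ge b/a$, and

$$\Phi(u)=1+\frac a\sigma\int_{au}^b\Phi(v)\,dv,\qquad0\le u\le b/a .$$

Differentiating gives $\Phi'(u)=-(a^2/\sigma)\Phi(au)$. Since $\Phi$ is bounded, iterating this equation shows that its Taylor series converges to it. The condition $\Phi(b/a)=1$ then gives $\Phi(u)=\mathcal E(-a^2u/\sigma)/\mathcal E(-at)$. By (11) and the identity $\mathcal E'(z)=\mathcal E(az)$,

$$\frac\theta{1-a}=1+2\int_b^{b/a}(\Phi-1)\,du=1+\frac{2\sigma}a\Big(1-\frac{\mathcal E(-t)}{\mathcal E(-at)}\Big)-\frac{\sigma-1+a}a .$$

This is the first line of (13).

*Other ranges.* If $\sigma\ge\sigma_1$ and $y,y'\in I$, then

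$$\Big|y'-a^ny-\sigma\sum_{j=1}^{n-1}a^j\eta_{n-j}\Big|\le\frac12\Big(1+\frac{\sigma a}{1-a}\Big)\le\frac\sigma2 .$$

Hence $Y_n$ has density $1/\sigma$ on $I$.

If $\sigma\le\lambda-1$, the proof of Theorem 3 shows that $X_n$ has density $a^n$ on $I$. If $a\sigma\ge\sigma_1$, apply the last inequality, with $a\sigma$ in place of $\sigma$, to $a^nX_n=X_0+\sigma\sum_{j=1}^na^j\xi_j$. It shows that $X_n$ has density $a^{n-1}/\sigma$ on $I$.

In the two ranges, $Z_n$ therefore has constant density on $I^2$, equal to $\rho_n=a^n/\sigma$ and $\rho_n=a^{n-1}/\sigma^2$ respectively. By Lemma 1 there is almost surely a last visit to $K$. Decomposing according to its time gives $1=\theta\,(1+\sum_{n\ge1}\rho_n)$, which yields the remaining lines. ∎

### 3.4. Comparing with the one-step estimate

The estimate in [1] is the measure of the orbits that enter the hole in exactly one step. By invariance of Lebesgue measure, it equals $m(H)\theta_1(\sigma)$. Theorem 2(1) shows that this is an upper bound for the exact response of their model.

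Expanding (13) gives the following leading terms, for $\lambda>2$.

| Quantity | Estimate of [1] | Exact response |
|---|---|---|
| Excess over $1-a$, as $\sigma\downarrow1-a$ | $\dfrac{(\sigma-1+a)^2}{4\sigma}$ | $(1-a)\dfrac{(\sigma-1+a)^2}{4\sigma}$ |
| Deficit below $1$, as $\sigma\to\infty$ | $\sigma^{-2}$ | $\dfrac{\sigma^{-2}}{1-a}$ |

The difference comes from orbits that leave the hole and re-enter it later, which the one-step estimate omits.

The noisy cat map of [1] differs from their local model in one respect. Its noise is uniform on a square aligned with the coordinate axes, not with the hole. Take $\epsilon=0$, $x_*=0$ and $\omega$ uniform on $[-\frac12,\frac12]^2$, and let $\varphi=(1+\sqrt5)/2$.

**Corollary 5.** *Put $w=(1+2/\sqrt5)^{1/2}$. For the noisy cat map, $\theta=1/\varphi$ exactly when*

$$\sigma\le\sigma_*=\frac1{\varphi w}\approx0.449 .$$

*As $\sigma\downarrow\sigma_*$,*

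$$\theta(\sigma)=\frac1\varphi+\frac{\sqrt5\,\varphi\,w^5}{24}(\sigma-\sigma_*)^3+O\big((\sigma-\sigma_*)^4\big).\tag{14}$$

*As $\sigma\to\infty$, $\ 1-\theta\sim g\sigma^{-2}$ with $g\ge3/2$.*

*Proof.* Here $\lambda=\varphi^2$ and $1-a=1/\varphi$. The eigenvectors are $V^u=(c_1,c_2)$ and $V^s=(c_2,-c_1)$, with $c_1,c_2>0$, $c_1^2+c_2^2=1$ and $c_1c_2=1/\sqrt5$. Thus $w_u=w_s=c_1+c_2=w$, and (12) gives $\sigma_*$.

The area of a corner of the noise square gives $\mathbb P(\eta>w/2-v)=\sqrt5\,v^2/2$ for small $v\ge0$. Put $b=w(\sigma-\sigma_*)/2$. For small $b>0$,

$$\mathbb P(T>1)=2\int_0^{b/a}\frac{\sqrt5\,(b-ay)^2}{2\sigma^2}\,dy=\frac{\sqrt5\,b^3}{3a\sigma^2}.$$

At all times $|Y_n|\le\sigma w/(2(1-a))=\frac12+O(b)$. Each further step outside $I$ therefore has conditional probability $O(b^2)$. Substituting in (11) gives (14).

For the last statement use Theorem 2(2). We have $q_1(0)=1$. The value $q_2(0)$ is the area of the set where $X$, $Y$, $X+Y$ and $X+2Y$ all lie in $I$. The conditions on $X$ and $X+2Y$ imply the other two, so this area is $1/2$. ∎

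## 4. Summary and outlook

We have proved that the escape rate through a small hole at a periodic point is $m(H)\,[\theta(\Omega/l)+O(l^\beta)]$, uniformly over all noise amplitudes. The function $\theta$ depends only on the linearized periodic orbit, the shape of the hole and the law of the noise. Its truncations converge exponentially, and the first of them is the estimate of [1]. For a rhombus aligned with the stable and unstable directions, the response is monotone and has a plateau whose end is given by (12). Off-centre holes can instead have their escape rate lowered by noise.

The exponent $\beta$ has not been optimized, and the constants in (4) are not explicit. The closed forms (13) cover only the stated ranges; elsewhere $\theta$ is given by its convergent truncations. The proof uses bounded kicks and uniform hyperbolicity, so Gaussian noise and nonuniformly hyperbolic maps need further arguments.

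## Appendix A. Volume of orbit tubes

We prove Lemma 4, using the boundary-value form of the dynamics that goes back to Shilnikov.

Put $v_k=(u_k,s_k)$ and $A_k=DF(z_k)=A_k^u\oplus A_k^s$. Then $v_{k+1}=A_kv_k+g_k(v_k)$. Since $F$ is $C^2$, on the ball $|v|\le r$ we have

$$|g_k(v)|\le C\delta+Cr|v|,\qquad\operatorname{Lip}g_k\le Cr .$$

Prescribe $s_0$ and $u_n$, both of norm at most $r$. Orbits with these data are the fixed points of the map on sequences given by

$$u_k'=(A_k^u)^{-1}\big(u_{k+1}-g_k^u(v_k)\big),\qquad s_{k+1}'=A_k^ss_k+g_k^s(v_k),\qquad0\le k<n .$$

For small $r_0$ and large $C_1$, this map preserves the set $\{\max_k|v_k|\le r\}$ and contracts it by a factor $\kappa^2+Cr<1$. This proves part 1.

Next put $b_k=C''\delta+|s_0|+\kappa^{n-k}|u_n|$, so that $b_k\le b_{k+1}\le b_k/\kappa$. If also $|v_k|\le b_k$ for all $k$, then

$$|u_k'|,\ |s_{k+1}'|\le(\kappa+Cr)b_k+C\delta\le b_k ,$$

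provided that $C''$ is large. The fixed point therefore satisfies $|v_0|\le b_0$, which is part 3.

For part 2, fix $s_0$ and follow the tangent plane $E^u_z$ along an orbit in the tube. Since $DF(y_k)=A_k+O(r)$, this plane remains the graph of a linear map $E^u\to E^s$ of norm at most one. The map induced on unstable components at step $k$ is then $A_k^u+O(r)$. Hence

$$\Big|\det\frac{\partial(s_0,u_n)}{\partial(s_0,u_0)}\Big|=J_n(z)\,e^{O(rn)} .$$

The angle between $E^u$ and $E^s$ is bounded away from zero, so $ds_0\,du_0$ is comparable to $m$. Part 2 follows from part 1 and the change of variables formula. ∎
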